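# Near-optimal dynamic $(1+\varepsilon)$-spanners for disk intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to polylogarithmic factors, the cost of maintaining a $(1+\varepsilon)$-spanner of a disk intersection graph under insertions and deletions of disks. Let $n$ be the current number of disks and $\Psi$ the ratio between the largest and smallest radius. Our spanner has $O(n/\varepsilon)$ edges, uses $\tilde O(n/\varepsilon)$ space, and has expected amortised update time $\tilde O(\min\{n,\Psi^2+\Psi/\varepsilon\})$. It needs no advance bound on the radii. The size is optimal, and we prove that updates can force $\Omega(\min\{n,\Psi^2+\Psi/\varepsilon\})$ edge changes, even in the amortised sense.

The previous structure, by de Berg, van der Hoog, Rotenberg, Vistisen and Wong, has $O(n\varepsilon^{-2}\log\Psi\log\varepsilon^{-1})$ edges and update time $\tilde O((\Psi/\varepsilon)^2\log^2\Psi\log^2\varepsilon^{-1})$ for a known $\Psi$. We also give a variant of optimal size whose time and space bounds are never worse than theirs, logarithms included. Our upper and lower bounds extend to $d$-dimensional hypercubes.

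## 1 Introduction

The intersection graph of a set of disks joins two disks when they share a point, and weighs that edge by the distance between their centres. It is a standard model of a wireless network. Since the graph can be complete, one would like to keep only a few edges that nearly preserve all distances, and to repair this subgraph quickly when a disk arrives or leaves. We ask how few edges suffice, and how fast the repair can be.

**Geometric spanners.** A subgraph is a *$(1+\varepsilon)$-spanner* if it lengthens no shortest-path distance by more than a factor $1+\varepsilon$. For $n$ points in $\mathbb R^d$, cone constructions going back to Yao [20] and Clarkson [8] give $O(n\varepsilon^{1-d})$ edges, which Le and Solomon [15] proved optimal. Dynamic spanners of point sets were given by Gottlieb and Roditty [13] and by Chan, Har-Peled and Jones [7]. Gao and Har-Peled [12] maintain one with $O(n\varepsilon^{1-d}\log\varepsilon^{-1})$ edges.

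**Spanners in disk graphs.** Fürer and Kasiviswanathan [10] showed that every disk graph has a $(1+\varepsilon)$-spanner with $O(n/\varepsilon)$ edges. Kaplan, Mulzer, Roditty, Seiferth and Sharir [14] construct one with $O(n/\varepsilon^2)$ edges in near-linear time.

The only dynamic result that we know of is by de Berg, van der Hoog, Rotenberg, Vistisen and Wong [5], who build on work on dynamic connectivity [2, 14]. They assume that all diameters lie in a known range $[4,\Psi]$ and obtain the bounds in the first row of Table 1. They also observe that one update can force $\Omega(\Psi^2)$ edge changes. Their size thus exceeds the static bound by a factor $\varepsilon^{-1}\log\Psi\log\varepsilon^{-1}$, and their update time exceeds their lower bound by a factor of about $\varepsilon^{-2}$.

Their structure relies on quadtrees. De Berg, Conradi, van der Hoog and Rotenberg [4] recently examined how dynamic quadtree algorithms come to depend on bounded object sizes or on the floor function. We use no quadtrees, and our main result needs neither assumption.

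**Our contributions.** We close the gap in size completely, and the gap in update time up to a polylogarithmic factor. Neither earlier bound on the update time is tight: the answer is $\tilde\Theta(\min\{n,\Psi^2+\Psi/\varepsilon\})$, where the tilde hides powers of $\log n$. Our main structure (Theorem 1) accepts arbitrary radii. Its bound for an update involves only the radii of the disks that the updated disk meets.

Theorem 1 has more logarithmic factors than the result of [5], and these matter when $1/\varepsilon$ is at most polylogarithmic in $n$. Theorem 3 covers that range. It has optimal size and is at least as good as [5] in time and space for all $n$, $\Psi$ and $\varepsilon$. We do not determine the exact power of $\log n$, our time bounds are amortised, and we do not improve the connectivity results of [2, 5].

| | Size | Amortised update time | Space |
|---|---|---|---|
| Disks [5] | $n\varepsilon^{-2}\log\Psi\log\varepsilon^{-1}$ | $(\Psi/\varepsilon)^2\log^4n\log^2\Psi\log^2\varepsilon^{-1}$ | $n\varepsilon^{-2}\log^4n\log\Psi$ |
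| Disks, Thm. 1 | $n/\varepsilon$ | $\min\{n,\Psi^2+\Psi/\varepsilon\}\log^{10}n$ | $n\varepsilon^{-1}\log^5n$ |
| Disks, Thm. 3 | $n/\varepsilon$ | $(\Psi/\varepsilon)^2\log^2n+\varepsilon^{-1}\log\Psi\log^4n$ | $n\varepsilon^{-1}(\varepsilon^{-1}+\log n)\log\Psi$ |
| Lower bound, Thm. 2 | $n\min\{n,1/\varepsilon\}$ | $\min\{n,\Psi^2+\Psi/\varepsilon\}$ | |
| Cubes [5] | $n\varepsilon^{-d}\log\Psi\log\varepsilon^{-1}$ | $(\Psi/\varepsilon)^d\log^dn\log^2\Psi\log^2\varepsilon^{-1}$ | $n\varepsilon^{-d}\log^dn\log\Psi$ |
| Cubes, Thm. 4 | $n\varepsilon^{1-d}$ | $\min\{n,\Psi^d+\Psi\varepsilon^{1-d}\}\log^{4d+2}n$ | $n\varepsilon^{1-d}\log^{4d-1}n$ |

*Table 1. Asymptotic bounds. For disks, the upper bounds on time and space are expected.*

**Organisation.** Section 2 fixes notation, and Section 3 states the results and explains the approach. Section 4 solves an abstract problem on bipartite graphs, which Section 5 uses to prove Theorem 1. Section 6 contains the lower bounds. Appendix A proves Theorem 3, and Appendix B treats hypercubes.

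## 2 Preliminaries

Let $\mathcal S$ be a dynamic, initially empty set of $n$ closed disks with intersection graph $\mathcal D(\mathcal S)$. A disk $s$ has centre $c_s$ and radius $r_s$, and $|st|$ denotes $|c_s-c_t|$. Every insertion creates a fresh identifier, and identifiers break all ties. We write $s\prec t$ if $s$ precedes $t$ in the order by radius. Logarithms are binary, and in asymptotic bounds they are read as at least $1$.

**Problem statement.** Fix $\varepsilon\in(0,1)$. We must store explicitly a subgraph $G$ of $\mathcal D(\mathcal S)$ such that $d_G(s,t)\le(1+\varepsilon)|st|$ for all intersecting $s,t$. This is equivalent to $G$ being a $(1+\varepsilon)$-spanner. We work on the real RAM without the floor function.

**Two simplifications.** First, we may assume that all centres are distinct. Among concentric disks, pass only a largest one to the data structure and link them all in a path of weight zero. An update then causes $O(1)$ changes to these paths and at most two updates to the structure, both with disks contained in the updated disk.

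Second, we work in *epochs*. An epoch that starts with $N$ disks begins with a rebuild and lasts $\max\{1,\lceil N/2\rceil\}$ updates. If $N\le1/\varepsilon$, we store $\mathcal D(\mathcal S)$ itself. This takes $O(n^2)=O(n/\varepsilon)$ space and amortised time $O(n)=O(\min\{n,1/\varepsilon\})$, which is within all our bounds. We may therefore assume that $n=\Theta(N)$ and $1/\varepsilon=O(n)$.

**Cones.** Let $k=\lceil100/\varepsilon\rceil$. Consider the cones
$$\{v\in\mathbb R^2: hv_1\le kv_2<(h+1)v_1\},\qquad h=-k,\dots,k-1,$$
and their rotations by multiples of $90^\circ$. These $8k$ cones partition $\mathbb R^2\setminus\{0\}$, and each has angle $\Theta(1/k)$. For a cone $K$, let $x_K$ be the linear function, one of $\pm v_1,\pm v_2$, that equals $\|v\|_\infty$ on $K$. We use the following form of the standard cone inequality.

**Lemma 1.** *Let $u,v\in K$ with $x_K(u)\le x_K(v)$, and let $|v'-v|\le\eta|v|$. Then*
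$$|v'-u|\le|v'|-(1-2/k-4\eta)|u|.$$

*Proof.* Put $\lambda=x_K(u)/x_K(v)\in(0,1]$, $e=u-\lambda v$ and $f=v'-v$. The slopes of $u$ and $v$ relative to the axis of $x_K$ differ by at most $1/k$, so $|e|\le x_K(u)/k\le|u|/k$. We have $v'-u=(1-\lambda)v'+\lambda f-e$ and $\lambda|v'|\ge|u|-|e|-\lambda|f|$. Hence
$$|v'-u|\le|v'|-|u|+2|e|+2\lambda|f|.$$
Finally, $\lambda|f|\le\eta\lambda|v|\le\eta(|u|+|e|)\le2\eta|u|$. ∎

**Disk intersection queries.** The following structure, based on additively weighted nearest neighbour search, is our only source of randomness.

**Lemma 2** ([14, 16]; see [2, 5]). *A dynamic set of $n$ disks can be stored in $O(n\log n)$ expected space, with $O(\log^4n)$ expected amortised update time, so that in $O(\log^2n)$ time one can find a stored disk that meets a query disk, or learn that there is none.*

A faster deletion time appears in [18], but its author has since reported an error that invalidates it, so we do not use it.

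Adding a range restriction on one key to such a structure multiplies its space, query time and amortised update time by $O(\log n)$ [19]. This gives the queries that we need.

**Lemma 3.** *Fix a cone $K$ and a linear order on disks with constant-time comparisons. In $O(n\log^5n)$ expected space and with $O(\log^8n)$ expected amortised update time, we can answer the following query in $O(\log^6n)$ time. Given a disk $q$ and a position in the order, find the first stored disk $t$ after that position such that $t$ meets $q$, $q\prec t$ and $c_t-c_q\in K$. The same holds with the last two conditions replaced by $t\prec q$ and $c_q-c_t\in K$.*

*Proof.* The last two conditions are range restrictions on three keys, one for $\prec$ and one for each side of $K$. Build a range tree on these keys, with a fourth level sorted by the given order. Store the structure of Lemma 2 at every node of the fourth level.

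A query selects $O(\log^3n)$ fourth-level trees. In each, we test the $O(\log n)$ canonical subtrees after the given position and descend into the first one that contains a disk meeting $q$. This takes $O(\log n)$ intersection queries per tree. We return the earliest disk found. ∎

## 3 Overview of techniques

The static spanner of size $O(n/\varepsilon)$ is a modified Yao graph [10]: in every cone, each disk selects the nearest larger disk that it meets. This graph cannot be maintained quickly. Even when all radii are nearly equal, one disk may be selected by $\Omega(n)$ others.

We let either endpoint take responsibility for an intersecting pair $s\prec t$. Either $s$ has an edge to a larger disk on the way to $t$, or $t$ has an edge to a disk $a$ on the way to $s$. Two-sided rules of this kind are known from low-degree spanners of point sets [1, 17]. For disks, the second option is useful only if $a$ meets $s$. We ensure this by partitioning $\mathcal S$ into cliques, called *groups*, and requiring $a$ to lie in the group of $s$.

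This yields one bipartite graph for each group and cone, in which we need what we call a *guard set*. We maintain guard sets by adapting Eppstein's technique for dynamic closest pairs [9]; see also Chan [6]. Two features of the adaptation matter. The guard set is linear in the size of the group, although the other side of the graph is all of $\mathcal S$. Moreover, all groups share the same search structures, so the branch persistence of [5] is not needed. A packing argument bounds the number of graphs that an update affects.

**Theorem 1.** *For a fully dynamic set of $n$ disks with arbitrary radii, we can maintain a $(1+\varepsilon)$-spanner with $O(n/\varepsilon)$ edges in $O(n\varepsilon^{-1}\log^5n)$ expected space. Inserting or deleting a disk $\sigma$ takes $O(W\log^{10}n)$ expected amortised time and changes $O(W\log^2n)$ edges amortised, where*
$$W=\min\{n,\ \rho^2+\rho/\varepsilon\}.$$
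*Here $\rho\le\Psi$ is $r_\sigma$ divided by the smallest radius of a disk in $\mathcal S\cup\{\sigma\}$ that meets $\sigma$.*

Both terms of the update time are necessary. The term $\Psi^2$ is the observation of [5], and the size bound below is that of [15]. The term $\Psi/\varepsilon$ is new.

**Theorem 2.** *Let $n\ge2$, $\Psi\ge1$ and $0<\varepsilon<1$. Every algorithm that maintains a $(1+\varepsilon)$-spanner of up to $n$ disks with radii in $[1,\Psi]$ makes $\Omega(\min\{n,\Psi^2+\Psi/\varepsilon\})$ amortised edge changes per update on some sequence. Moreover, some set of $n$ unit disks requires $\Omega(n\min\{n,1/\varepsilon\})$ edges.*

**Fewer logarithms.** For a known range of radii, we can use guard sets for short edges only, where no intersection tests are needed. Long edges are handled by a lazy search for one intersecting pair between two small clusters.

**Theorem 3.** *Suppose that all radii lie in a known range $[1,\Psi]$. We can maintain a $(1+\varepsilon)$-spanner with $O(n/\varepsilon)$ edges in $O((\Psi/\varepsilon)^2\log^2n+\varepsilon^{-1}\log\Psi\log^4n)$ expected amortised time per update and $O(n\varepsilon^{-1}(\varepsilon^{-1}+\log n)\log\Psi)$ expected space.*

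**Hypercube intersection graphs.** The proofs of Theorems 1 and 2 use little about disks.

**Theorem 4.** *Let $d\ge2$ be constant. For axis-aligned hypercubes in $\mathbb R^d$ whose side lengths have ratio at most $\Psi$, we can deterministically maintain a $(1+\varepsilon)$-spanner with $O(n\varepsilon^{1-d})$ edges in $O(n\varepsilon^{1-d}\log^{4d-1}n)$ space. The amortised update time is $O(W_d\log^{4d+2}n)$, where $W_d=\min\{n,\Psi^d+\Psi\varepsilon^{1-d}\}$. Every algorithm makes $\Omega(W_d)$ amortised edge changes per update on some sequence.*

## 4 Dynamic guard sets

Let $H$ be a bipartite graph with a left side $L$ and a right side $R$. Each side is linearly ordered and has at most $n$ vertices.

**Definition 4.** An edge $f$ *guards* an edge $e$ if they share an endpoint and the other endpoint of $f$ equals or precedes the other endpoint of $e$. A set $F$ of edges of $H$ is a *guard set* if every edge of $H$ is guarded by an edge of $F$.

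Vertices are inserted and deleted, but the adjacency and relative order of two existing vertices never change. We access $H$ through an *oracle*. It can test whether a vertex still exists, hide a vertex, unhide it, and return the first visible neighbour $\mathrm{best}(v)$ of a vertex $v$, if there is one.

An *event* reports the insertion or deletion of at most one vertex on each side, after the oracle has been updated. The insertion or deletion of an isolated right vertex need not be reported.

**Lemma 5.** *We can maintain a guard set $F$ with $|F|\le3|L|$ in $O(|L|+1)$ space, not counting the oracle. An event takes amortised $O(\log^2n)$ oracle operations, $O(\log^2n)$ changes to $F$, and $O(\log^3n)$ further time. Initialisation takes $O(|L|)$ oracle operations and $O(1+|L|\log n)$ further time. All vertices are visible between events.*

*Proof.* We first guard the edges at a given set of vertices, and then combine such sets by the logarithmic method [3, 9].

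**Building a batch.** Given a set $X$ of vertices, go through $X\cap L$ in order. For each $s$, compute $t=\mathrm{best}(s)$. If $t$ exists, select the edge $(s,t)$ and hide $t$. At the end, unhide everything. Then do the same for $X\cap R$ with the sides exchanged.

The selected set $F_X$ is a union of two matchings and has at most $|X|$ edges. Computing it takes $O(|X|)$ oracle operations and $O(|X|\log n)$ further time.

We claim that $F_X$ guards every edge with an endpoint in $X$. By symmetry, consider an edge $(s,t)$ with $s\in X\cap L$. If $t$ was visible in the turn of $s$, then $s$ selected $t$ or an earlier vertex. Otherwise, a vertex $s'$ before $s$ selected $(s',t)$. In both cases the selected edge guards $(s,t)$.

**The structure.** We keep a collection of *batches* $(X,F_X)$. Their edge sets together form $F$, which we index by endpoint in a balanced tree. We maintain this invariant:

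> For every edge $e$ of $H$, there is a batch $(X,F_X)$ such that $X$ contains an endpoint of $e$ and $F_X$ contains an edge that guards $e$.

A *reset* discards all batches and builds one *base batch* with $X=L$. This establishes the invariant. The reset also records $m=|L|$ and sets a counter $z$ to zero. We initialise by a reset.

Every other batch has a weight, which is a power of two and is at least $|X|$. To *push* a vertex $v$, increment $z$ and build the batch $\{v\}$ with weight $1$. While two batches have the same weight, replace them by one batch of twice that weight. It is built afresh on the union of their vertex sets, omitting vertices that have been deleted. A merge preserves the invariant for every edge that satisfied it. After $v$ is pushed, the invariant holds for all edges at $v$.

**Events.** We handle an event as follows.

1. Increment $z$, and remove all edges at deleted vertices from the sets $F_X$.
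2. Push every inserted vertex and every surviving endpoint of a removed edge.
3. If $z\ge m/2$, reset.

An edge that violates the invariant after step 1 is either new or has lost its guard. A new edge has an inserted endpoint. An edge that lost its guard shares a surviving endpoint with that guard. In both cases step 2 pushes one of its endpoints, so the invariant is restored. Unreported changes neither create nor destroy an edge, so they do not affect the invariant.

**Size and time.** After an event, either we have just reset or $z<m/2$. In the second case $|L|\ge m-z>m/2$, and the batches have total size at most $m+z\le3|L|$. This bounds both $|F|$ and the space.

There are $O(\log n)$ batches, and a vertex has degree at most two in each. An event therefore causes $O(\log n)$ pushes. Each push contributes to the weight of $O(\log n)$ batches built before the next reset. A reset builds a batch of size $|L|\le m+z\le3z$, which we charge to the increments of $z$. Thus the batches built have amortised total size $O(\log^2n)$ per event, and the bounds follow. ∎

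## 5 Dynamic spanner for arbitrary radii

**Groups.** We partition $\mathcal S$ into non-empty groups. Each group has a fixed *anchor*, which is a copy of the disk that founded it. A new disk $s$ joins any group whose anchor $\alpha$ satisfies
$$r_s/2\le r_\alpha\le2r_s\qquad\text{and}\qquad\|c_\alpha-c_s\|_\infty\le r_s/2 .$$
If there is none, $s$ founds a new group. A group is discarded when its last member is deleted. A three-dimensional range tree on the anchors supports these operations in $O(\log^3n)$ amortised time.

**Observation 6.** *All members of a group contain the centre of its anchor, so they intersect pairwise. Two coexisting anchors with radii in $[2^i,2^{i+1})$ have centres more than $2^{i-1}$ apart.*

For the second claim, note that the founder of the later group satisfied the condition on radii for the earlier anchor. It must therefore have failed the condition on centres.

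**The spanner.** For each group $g$ and cone $K$ we define a bipartite graph $H(g,K)$.

- The left side is $g$, ordered by decreasing $x_K(c_s)$.
- The right side is a separate copy of $\mathcal S$, ordered by increasing $x_K(c_t)$.
- The pair $(s,t)$ is an edge if $s$ meets $t$, $s\prec t$ and $c_t-c_s\in K$.

Let $G\subseteq\mathcal D(\mathcal S)$ be the union of guard sets of all these graphs, each of size at most $3|g|$.

**Lemma 7.** *The graph $G$ is a $(1+\varepsilon)$-spanner with at most $24kn$ edges.*

*Proof.* The size bound follows by summing $3|g|$ over all groups and the $8k$ cones. We prove $d_G(s,t)\le(1+\varepsilon)|st|$ for all intersecting pairs $s\prec t$ by induction on $|st|$.

Let $g$ be the group of $s$, and let $K$ contain $c_t-c_s$. Then $(s,t)$ is an edge of $H(g,K)$, so an edge of $G$ guards it. If that edge is $(s,t)$ itself, we are done. Two cases remain.

- **The guard is $(s,q)$ with $q\ne t$.** Apply Lemma 1 to $u=c_q-c_s$ and $v=v'=c_t-c_s$. It gives $|qt|\le|st|-(1-2/k)|sq|$. Since $s\prec q$, we get $|qt|<|st|\le r_s+r_t\le r_q+r_t$. So $q$ meets $t$, and the induction hypothesis applies to this pair.
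- **The guard is $(a,t)$ with $a\ne s$.** Apply Lemma 1 to $u=c_t-c_a$ and $v=v'=c_t-c_s$. It gives $|sa|\le|st|-(1-2/k)|at|<|st|$. The disks $s$ and $a$ both lie in $g$, so they intersect, and the induction hypothesis applies to this pair.

In both cases, if the guard has length $\gamma$, then
$$d_G(s,t)\le\gamma+(1+\varepsilon)\big(|st|-(1-2/k)\gamma\big)\le(1+\varepsilon)|st|,$$
because $(1+\varepsilon)(1-2/k)\ge1$. ∎

We next bound the number of graphs that an update affects. Let $w(\sigma)$ be the number of pairs $(g,K)$ for which $\sigma$ is a non-isolated right vertex of $H(g,K)$.

**Lemma 8.** *With $\rho$ as in Theorem 1, $w(\sigma)=O(\min\{n,\rho^2+k\rho\})$.*

*Proof.* Each counted pair has a *certificate*: a disk $s\in g$ with $s\prec\sigma$ that meets $\sigma$ and has $c_\sigma-c_s\in K$. A disk certifies at most one pair, so $w(\sigma)\le n$.

A certificate has radius in $[r_\sigma/\rho,r_\sigma]$. The anchor $\alpha$ of its group thus has radius in $[r_\sigma/(2\rho),2r_\sigma]$, and $|c_\alpha-c_\sigma|\le r_s+(r_s+r_\sigma)\le3r_\sigma$.

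Fix $i$ and consider such anchors with radius in $[2^i,2^{i+1})$. Put $\rho_i=r_\sigma/2^i$, so that $1/2\le\rho_i<4\rho$. By Observation 6 and an area argument, $O(j+1)$ of these anchors have their centre at distance in $[j2^i,(j+1)2^i)$ from $c_\sigma$.

The members of such a group have their centres within $4\cdot2^i$ of $c_\alpha$. Seen from $c_\sigma$, they span an angle $O(1/(j+1))$, so the group is counted with $O(1+k/(j+1))$ cones. The contribution of the index $i$ is therefore
$$\sum_{0\le j\le3\rho_i}O(j+1)\cdot O\Big(1+\frac{k}{j+1}\Big)=O(\rho_i^2+k\rho_i).$$
The values $\rho_i$ form a geometric sequence bounded by $4\rho$, and summing over $i$ proves the lemma. ∎

### 5.1 Dynamically maintaining the spanner

*Proof of Theorem 1.* We maintain the guard set of every $H(g,K)$ by Lemma 5, and store $G$ in a balanced tree with a multiplicity for each edge. Lemma 7 gives the stretch and the size.

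**Oracles.** A balanced tree on the identifiers tells us whether a disk still exists. For each cone $K$ we also store $\mathcal S$ in two structures of Lemma 3, which all groups share.

- The structure $Q_K$ is ordered by increasing $x_K$ and answers the first kind of query. It directly returns $\mathrm{best}(s)$ for a left vertex $s$.
- The structure $Q'_K$ is ordered first by group and then by decreasing $x_K$, and answers the second kind of query. For a right vertex $t$ of $H(g,K)$, we find $\mathrm{best}(t)$ by querying from the start of $g$ and rejecting an answer outside $g$.

We hide a right vertex by deleting it from $Q_K$, and a left vertex by deleting it from $Q'_K$. We unhide it by reinserting it. Events are processed one at a time, and each leaves all vertices visible, so different graphs do not interfere. An oracle operation takes $O(\log^8n)$ expected amortised time. Its answer is unique, so the sequence of operations does not depend on the random choices in Lemma 2.

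**Insertions and deletions.** To insert or delete $\sigma$, we proceed as follows.

1. Update the groups and all structures $Q_K$ and $Q'_K$. A new group starts with $8k$ graphs whose left sides are empty.
2. For each $K$, list the groups that contain a certificate for $\sigma$ in $K$. To do so, query $Q'_K$ with $\sigma$, and after each answer repeat the query from the end of that answer's group.
3. Send one event to each graph $H(g,K)$ that was listed in step 2 or belongs to the group of $\sigma$. If that group is now empty, discard its graphs.

In every other graph, $\sigma$ occurs only as an isolated right vertex, so no event is required.

**Update time.** Steps 1 and 2 take $O(k+w(\sigma))$ operations on the structures of Lemma 3. Step 3 sends $O(k+w(\sigma))$ events, each of which costs amortised $O(\log^2n)$ oracle operations and edge changes. Since $k=O(n)$ and $\rho\ge1$, Lemma 8 gives $k+w(\sigma)=O(W)$, and both bounds follow.

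At the start of an epoch we form the groups, fill the structures $Q_K$ and $Q'_K$, and initialise every guard set. This takes $O(kn\log^8n)$ expected time and changes $O(kn)$ edges. We charge both to the $\Theta(n)$ updates of the previous epoch.

**Space usage.** The guard sets use $O(kn)$ space in total. The $16k$ search structures use $O(kn\log^5n)$ expected space. ∎

## 6 Lower bounds

*Proof of Theorem 2.* Let $\sigma$ be the disk of radius $\Psi$ centred at the origin. We give two families of unit disks. In each, every spanner must join $\sigma$ directly to every member.

**A grid.** Centre a unit disk at each point of $(1,0)+3\mathbb Z^2$ within distance $\Psi+1$ of the origin. These $\Omega(\Psi^2)$ disks are pairwise disjoint and all meet $\sigma$. Every edge at $\sigma$ is a bridge, so it belongs to every spanner.

**Concentric circles.** For each $R\in\{1,4,7,\dots\}$ with $R\le\Psi+1$, place $m=\lfloor1/\varepsilon\rfloor$ equally spaced unit disks with centres on the circle of radius $R$ about the origin. This gives $\Omega(\Psi/\varepsilon)$ disks, all meeting $\sigma$. Disks on different circles are disjoint. Two centres on the same circle are at distance at least $2R\sin(\pi/m)\ge4R/m>\varepsilon R$.

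Let $p$ be a disk on the circle of radius $R$. A simple path from $\sigma$ to $p$ cannot change circles after its first edge. If it avoids the edge $\sigma p$, it starts with an edge to another disk $q$ on the same circle. Its length is then at least $R+|qp|>(1+\varepsilon)R$. So the edge $\sigma p$ belongs to every spanner.

**The update sequence.** Both arguments apply equally to subfamilies. Insert the larger family, truncated to $n-1$ disks if necessary, and then insert and delete $\sigma$ alternately for arbitrarily long. Each of these updates changes $\Omega(\min\{n,\Psi^2+\Psi/\varepsilon\})$ edges.

**Size.** Let $m=\max\{1,\min\{\lfloor n/2\rfloor,\lfloor1/(6\varepsilon)\rfloor\}\}$. Centre unit disks at $(0,3\varepsilon i)$ and $(1,3\varepsilon i)$ for $0\le i<m$. The two columns have height at most $1/2$, and all these disks intersect.

Take $p$ and $q$ in different columns and a third disk $y$, say in the column of $p$. Along that column, the distance to $c_q$ is $\tfrac12$-Lipschitz. Hence
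$$|py|+|yq|\ge|pq|+|py|/2\ge|pq|+1.5\varepsilon>(1+\varepsilon)|pq|.$$
All $m^2$ edges between the columns are thus required. Taking $\lfloor n/(2m)\rfloor$ distant copies, and adding isolated disks to reach $n$, gives $\Omega(nm)$ required edges. ∎

## A Fewer logarithms for bounded radii

We prove Theorem 3. The division into short edges and edges between small clusters follows [5, 10]. In place of the maximal matchings of [5] we use the following lemma. It adapts the witness maintenance of Gan and Tao [11] so that the space depends on only one of the two sets.

**Lemma 9.** *Let $A$ and $B$ be dynamic sets of disks that support intersection queries, and suppose that one of them is initially a singleton. We can maintain an intersecting pair in $A\times B$, called a witness, whenever one exists, using $O(|A|+1)$ extra space and amortised $O(1)$ queries per update.*

*Proof.* We keep a stack $Z$ that contains a member of every intersecting pair. Initially it holds the singleton, and every inserted disk is pushed onto it.

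Initially and after each update, we first replace $Z$ by $A$ if $|Z|>2|A|$. We then pop the top disk for as long as it has been deleted or meets no disk of the other set. Both steps preserve the invariant. If $Z$ becomes empty, no intersecting pair exists. Otherwise, the last query has found a witness.

Use $|Z|$ as a potential. An update adds at most one to it. Every pop decreases it, and a replacement at least halves it, so both pay for themselves. ∎

Let $\delta=1/k\le\varepsilon/100$. The *level* of a disk $s$ is $\ell(s)=\lfloor\log r_s\rfloor$, which we find by doubling. For $0\le j\le\log\Psi$, let $L_j$ be the set of disks of level exactly $j$, and $\mathcal S_j$ the set of disks of level at least $j$. Our spanner $G$ has two types of edges.

**Short edges.** For each level $j$ and cone $K$, take the bipartite graph with left side $L_j$ and right side $\mathcal S_j$, ordered as in Section 5. The pair $(s,t)$ is an edge if $c_t-c_s\in K$ and $x_K(c_t-c_s)\le1.4\cdot2^j$. Such disks intersect, since $|st|<2^{j+1}$. We add to $G$ a guard set of this graph, maintained by Lemma 5.

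**Long edges.** For each $j$, partition $L_j$ into *left clusters* and $\mathcal S_j$ into *right clusters* of level $j$. A cluster $A$ has a fixed anchor point $p_A$. In each partition, a new disk joins a cluster whose anchor is within $L_\infty$-distance $\delta2^{j-1}$ of its centre. If there is none, it founds a cluster anchored at its centre. Empty clusters are discarded. The centres of the members are thus within distance $\delta2^j$ of their anchor, and the anchors of one partition are more than $\delta2^{j-1}$ apart.

A *block* is a pair $(A,B)$ of a left cluster of level $i$ and a right cluster of level $j\ge i$ such that
$$\max\{1.3\cdot2^i,\ 2^{j-1}\}\le|p_B-p_A|\le5\cdot2^j .$$
We maintain a witness for every block by Lemma 9. For each left cluster $A$ and cone $K$, consider the blocks $(A,B)$ that have a witness and satisfy $p_B-p_A\in K$. We choose one that minimises $x_K(p_B-p_A)$ and add its witness to $G$.

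**Lemma 10.** *The graph $G$ is a $(1+\varepsilon)$-spanner with $O(kn)$ edges.*

*Proof.* There are at most $\sum_j8k\cdot3|L_j|=24kn$ short edges, and at most $8k$ long edges per left cluster. For the stretch we use induction on $|st|$. Let $s$ and $t$ intersect, with $i=\ell(s)\le\ell(t)$.

Suppose first that $\|c_t-c_s\|_\infty\le1.4\cdot2^i$. Then a short edge guards $(s,t)$, and we argue as in Lemma 7. The remaining pair consists of two disks of $\mathcal S_i$ at distance less than $|st|<2^{i+1}$, so it intersects and the induction hypothesis applies.

Otherwise $|st|>1.4\cdot2^i$. Put $j=\min\{\ell(t),\lfloor\log|st|\rfloor\}$. Then $j\ge i$ and $2^j\le|st|<4\cdot2^j$. Let $A$ be the left cluster of $s$, and let $B$ be the right cluster of level $j$ that contains $t$. The distance $|p_B-p_A|$ differs from $|st|$ by at most $2\delta2^j\le0.02|st|$. Hence $(A,B)$ is a block, and it has a witness.

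Let $(A,B^*)$ be the block chosen for the cone that contains $p_B-p_A$. Let $(a,b)$ be its witness, and put $D=|p_{B^*}-p_A|$. By the definition of a block:

- $c_s$ and $c_a$ are within $\delta2^i\le\delta D$ of $p_A$;
- $c_b$ is within $2\delta D$ of $p_{B^*}$;
- $c_t$ is within $2\delta|p_B-p_A|$ of $p_B$.

Apply Lemma 1 with $u=p_{B^*}-p_A$, $v=p_B-p_A$, $v'=c_t-p_A$ and $\eta=2\delta$. It gives $|c_t-p_{B^*}|\le|c_t-p_A|-(1-10\delta)D$. Therefore
$$|sa|\le2\delta D,\qquad|ab|\le(1+3\delta)D,\qquad|bt|\le|st|-(1-13\delta)D .$$
The disks $s$ and $a$ intersect, and $|sa|\le2\delta2^i<|st|$. Moreover, $(1-13\delta)D\ge0.87\cdot1.3\cdot2^i>2^i>r_s-r_b$. Thus $|bt|\le r_s+r_t-2^i\le r_b+r_t$, and $b$ meets $t$.

The induction hypothesis applies to both pairs, and it is trivial if $a=s$ or $b=t$. We obtain
$$d_G(s,t)\le(1+3\delta)D+(1+\varepsilon)\big(|st|-(1-15\delta)D\big)\le(1+\varepsilon)|st|,$$
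since $(1+\varepsilon)(1-15\delta)\ge1+\varepsilon-30\delta\ge1+3\delta$. ∎

*Proof of Theorem 3.* It remains to bound the time and space for each type of edge.

**Short edges.** For each level and cone, the oracle consists of two two-dimensional range trees, one per side. Each second-level node stores the first disk of its subtree in the order of that side. To compute $\mathrm{best}$, we find the first disk in the translated cone (reversed for a right vertex) and check the bound on $x_K$. An oracle operation takes $O(\log^2n)$ amortised time.

An update causes $O(k\log\Psi)$ events, which take $O(k\log\Psi\log^4n)$ amortised time in total. The space is $O(kn\log n\log\Psi)$.

**Long edges.** We store each cluster in the structure of Lemma 2, and the anchors of each partition in a range tree. A disk lies in $O(\log\Psi)$ clusters. These structures therefore take $O(\log\Psi\log^4n)$ expected amortised time per update and $O(n\log n\log\Psi)$ expected space.

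By packing, a left cluster lies in $O(k^2)$ blocks for each level $j$. A right cluster of level $j$ lies in $\sum_{i\le j}O(4^{j-i}k^2)=O(4^jk^2)$ blocks. Summing over the clusters of the updated disk, an update affects $O(\Psi^2k^2)$ blocks.

Each cluster keeps a list of its blocks. When a cluster is founded, we find its blocks by one range reporting query on the anchors per level, and the same packing bounds apply to the output. A new block has a singleton side, as Lemma 9 requires. Each affected block costs amortised $O(1)$ intersection queries, that is, $O(\log^2n)$ time.

For each $A$ and $K$, we keep the blocks that have a witness in a balanced tree ordered by $x_K(p_B-p_A)$. This tree has size $O(n)$, because a disk in the right cluster of a level-$j$ block of $A$ has distance $\Theta(2^j)$ from $p_A$, and so occurs for only $O(1)$ levels. The cone of a block is found in $O(\log k)=O(\log n)$ time. Maintaining the chosen edges thus costs $O(\log n)$ per affected block.

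In total, the blocks take $O(\Psi^2k^2\log^2n)$ amortised time per update. Their space is $\sum_AO(|A|\,k^2\log\Psi)=O(nk^2\log\Psi)$. Rebuilding by reinsertion at the start of each epoch changes the amortised time by a constant factor. Adding the bounds for the two types of edges proves the theorem. ∎

## B Spanners for $d$-dimensional hypercubes

*Proof of Theorem 4.* Let $r_s$ be half the side length of $s$, so that $s$ meets $t$ exactly when $\|c_s-c_t\|_\infty\le r_s+r_t$. Edge weights remain Euclidean. We follow Section 5 and describe what changes. An epoch now stores the whole graph if $N\le\varepsilon^{1-d}$.

**Cones.** Let $k=\lceil100\sqrt d/\varepsilon\rceil$. For each function $x_K=\pm v_i$ and all integers $h_j\in[-k,k]$ with $j\ne i$, take the cone
$$K=\{v:\ h_jx_K(v)\le kv_j<(h_j+1)x_K(v)\text{ for all }j\ne i\}.$$
These $O(k^{d-1})$ cones cover $\mathbb R^d\setminus\{0\}$, and each vector lies in $O(1)$ of them.

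In the proof of Lemma 1 with $v'=v$, we now have $\|e\|_\infty\le x_K(u)/k$. The inequality $\|v-u\|\le\|v\|-\|u\|+2\|e\|$ holds in every norm. Hence
$$|v-u|\le|v|-(1-2\sqrt d/k)|u|\qquad\text{and}\qquad\|v-u\|_\infty\le\|v\|_\infty .$$

**Stretch and size.** Groups are defined as before, and Observation 6 still holds. In Lemma 7, the first inequality above gives the stretch. The second shows that $q$ meets $t$ in the first case, since $\|c_t-c_q\|_\infty\le r_s+r_t\le r_q+r_t$. The size is $O(nk^{d-1})$.

**Update time and space.** In Lemma 8, the $j$-th shell contains $O((j+1)^{d-1})$ anchors. Each is counted with $O(1+(k/(j+1))^{d-1})$ cones. Summing over the $O(\rho_i)$ shells and then over $i$ gives $w(\sigma)=O(\min\{n,\rho^d+\rho k^{d-1}\})$.

The query of Lemma 3 consists of $4d-1$ range restrictions: $2d-2$ for the cone, $2d$ for intersection, and one for $\prec$. A range tree with one more level for the order supports queries and updates deterministically in $O(\log^{4d}n)$ amortised time and $O(n\log^{4d-1}n)$ space. Lemma 5 contributes a further factor $O(\log^2n)$ to the update time.

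**Lower bound.** Let $\sigma$ be the hypercube with $r_\sigma=\Psi$ centred at the origin, and let all other hypercubes have $r=1$. A grid of spacing $3$ gives $\Omega(\Psi^d)$ pairwise disjoint hypercubes that meet $\sigma$.

For the second family, use spheres of radii $R=1,\,1+3\sqrt d,\,1+6\sqrt d,\dots$ up to $\Psi+1$. On each, place $\Omega(\varepsilon^{1-d})$ centres at pairwise distance more than $\varepsilon R$. Hypercubes on different spheres are disjoint, and all of them meet $\sigma$. As in Section 6, all $\Omega(\Psi\varepsilon^{1-d})$ edges at $\sigma$ are required. Truncating the larger family to $n-1$ hypercubes and alternately inserting and deleting $\sigma$ forces $\Omega(W_d)$ edge changes per update. ∎
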